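\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dyes}{\mathcal{D}^+}
\newcommand{\Dno}{\mathcal{D}^-}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\din}{d^{\mathrm{in}}}
\newcommand{\dout}{d^{\mathrm{out}}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\SD}{SD}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\qual}{qual}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

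\title{Testing Strong Connectedness and Edge Connectedness\\ from Outgoing Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of testing strong connectedness of bounded-degree directed graphs when only outgoing adjacency lists can be read. The known bounds were $\Omega(\sqrt n)$ (Bender and Ron, 2002) and $n^{1-\Omega(\eps)}$ (Goldreich, 2010; Hellweg and Sohler, 2012). For every degree bound $d\ge2$ and every $\eps<1/d$ outside a sequence tending to $0$, we show that the complexity is $\Theta(n^{1-1/t})$. The integer $t$ is given explicitly by the best polynomial approximations of the OR function, and it grows as $\Theta(1/\sqrt\eps)$.

For $k$-edge-connectedness, we give a tester with $n^{1-\Omega(\sqrt\eps/k)}$ queries and prove that $n^{1-O(\sqrt{\eps/k})}$ queries are necessary (for $d\ge2k$ and small $\eps$). Finally, if only the out-degrees are bounded, we show that the complexity is $\Theta(n/\log n)$ for all fixed $k<d$ and small $\eps$.
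\end{abstract}

\section{Introduction}\label{sec:intro}

A directed graph is \emph{strongly connected} if every vertex can reach every other vertex. It is \emph{$k$-edge-connected}, or \emph{$k$-connected} for short, if it stays strongly connected after the removal of any $k-1$ edges. An $\eps$-tester has to tell such graphs from graphs that are $\eps$-far from them, while reading few adjacency list entries.

When edges can be followed in both directions, the number of queries does not depend on the number $n$ of vertices. Palit, Pallavoor, Raskhodnikova, and Varma~\cite{PPRV26} recently brought it down to $O(\frac k\eps\log\frac1{\eps\overline d})$ for average degree $\overline d$. In many directed networks, however, an edge is recorded only at its tail, as a link is on the web. Bender and Ron~\cite{BR02} proved that the cost of testing strong connectedness then grows with $n$. In this paper we find the rate of growth.

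\paragraph{The model.}
We use the \emph{unidirectional} bounded-degree model~\cite{BR02,HS12,CPS16}. A query $(v,i)$ returns the $i$-th out-neighbor of $v$, or reports that there is none. Neither in-neighbors nor in-degrees can be queried. A graph is \emph{$d$-bounded} if all its in- and out-degrees are at most $d$, and \emph{$d$-out-bounded} if all its out-degrees are at most $d$. Distance is measured relative to $dn$.

Some restriction on out-degrees is needed. Take a directed cycle on $n/2$ vertices and $n/2$ further vertices, each with one edge into the cycle. Making this graph strongly connected takes $n/2$ new edges. All of them can leave a single random vertex of the cycle, and finding that vertex takes $\Omega(n)$ queries.

\paragraph{State of the art.}
For strong connectedness of $d$-bounded graphs, the best known lower bound is the $\Omega(\sqrt n)$ bound of~\cite{BR02}. Goldreich~\cite{Gol10} and Hellweg and Sohler~\cite{HS12} gave testers with $n^{1-\Omega(\eps)}$ queries, and showed that one-sided error requires $\Omega(n)$ queries. For $k\ge2$, the only sublinear bound we know of comes from the general transformation of Czumaj, Peng, and Sohler~\cite{CPS16}. It estimates the frequencies of all neighborhoods of a large radius and uses $O(n^{1-c})$ queries for some $c=c(k,d,\eps)>0$. For $d$-out-bounded graphs, we know of no earlier sublinear tester.

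\subsection{Our results}

Our main result settles the complexity of strong connectedness up to a factor independent of $n$. For each $d\ge2$, we define explicit thresholds $1/d=\theta_0\ge\theta_1\ge\theta_2\ge\cdots$ tending to $0$ (Definition~\ref{def:theta}). We prove that $\eps$-testing strong connectedness of $d$-bounded graphs has query complexity
\[
\Theta\big(n^{1-1/t}\big)\qquad\text{whenever}\qquad \theta_t<\eps<\theta_{t-1}
\]
(Theorems~\ref{thm:lb} and~\ref{thm:ub}). If $\eps\le\frac1{2d}$, this integer satisfies $\frac1{13\sqrt\eps}\le t\le\frac1{\sqrt\eps}+1$. The complexity is $n^{1-\Theta(\sqrt\eps)}$ for every $\eps\le\frac1{2d}$, including the thresholds themselves. Thus, for small $\eps$, both earlier bounds are polynomially far from the truth.

Next, we give a tester for $k$-connectedness of $d$-bounded graphs that makes $O(n^{1-1/t})$ queries with $t=O(k/\sqrt\eps)$ (Theorem~\ref{thm:k-ub}). For $d>k$ and small $\eps$, we show that $t=\Omega\big(\sqrt{\min\{k,d-k\}/\eps}\big)$ is necessary (Theorem~\ref{thm:k-lb}). Hence the dependence of $t$ on $\eps$ is optimal for every $k$, and a polynomial dependence on $k$ is unavoidable. We leave open the gap between $\sqrt k$ and $k$.

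Finally, for $d$-out-bounded graphs with $d>k\ge1$ and small $\eps$, we show that the complexity of testing $k$-connectedness is $\Theta(n/\log n)$ (Theorems~\ref{thm:k-ub} and~\ref{thm:out-lb}).

\subsection{Prior work}

Connectedness testing began with Goldreich and Ron~\cite{GR02}. Testers for directed graphs that read both kinds of adjacency lists were developed in~\cite{BR02,YI10,OR11,FNSYY20,PPRV26}. From~\cite{PPRV26} we take the idea of measuring a violating set by the ratio of its volume to its slack. As there, we combine it with the work investment strategy of Berman, Raskhodnikova, and Yaroslavtsev~\cite{BRY14}.

In the unidirectional model, the testers of~\cite{Gol10,HS12} count small components without incoming edges by means of collision statistics. Our first tester follows the same plan with a different estimator. Peng and Wang~\cite{PW23} proved tight lower bounds for star-freeness by moment matching, a method introduced for support size estimation by Raskhodnikova, Ron, Shpilka, and Smith~\cite{RRSS09}. Recent work in this model treats acyclicity~\cite{Yos26,CPW26} and quantum testers~\cite{PW26}.

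The $n/\log n$ bound for support size estimation is due to Valiant and Valiant~\cite{VV11}. Wu and Yang~\cite{WY19} obtained optimal upper and lower bounds for that problem from polynomial approximation and its dual, and our approach is modeled on theirs.

\subsection{Technical overview}

A tester can explore a small strongly connected set from any of its vertices, but it learns of the edges entering the set only by sampling them. With $n^{1-1/t}$ queries, it sees $t$ such edges at once for many sets. It can therefore estimate the sum, over these sets, of any polynomial of degree $t$ in the number of entering edges. Expressing exactly that none of $D$ possible edges is present takes degree $D$, whereas an approximation takes degree about $\sqrt D$. The relevant sets have $D=O(1/\eps)$.

The lower bound uses the dual of the same approximation problem. Two further steps make the thresholds match exactly. We show that, in a graph with few sink components, the distance to strong connectedness is essentially the number of source components, even under the degree bound. We also arrange the hard instance in many layers, so that auxiliary vertices form an arbitrarily small fraction of it.

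For $k\ge2$, the candidate violating sets overlap, and a vertex may lie in exponentially many of them. We design a deterministic flow procedure that handles all candidates of volume-slack ratio at most $\rho$ together. It asks about $O(k\rho)$ possible entering edges and receives at most $k$ positive answers. Such a procedure has a quantum speedup~\cite{LL16}, which gives an approximating polynomial of degree $O(k\sqrt\rho)$. Only the polynomial is used, and the tester is classical. For the lower bound, we build a subgraph whose connectedness depends on a parity of $\Theta(k)$ bits, each hidden behind an OR.

\section{Preliminaries}\label{sec:prelim}

All graphs are directed and have no loops. Parallel edges are permitted, as they are in the augmentation theorem behind earlier testers (Fact~\ref{fact:frank}). This convention matters only for our upper bounds with $k\ge2$, since all our hard instances are simple. We write $[D]=\{1,\dots,D\}$, take $\log$ to base $2$, and denote statistical distance by $\SD$.

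For $S\subseteq V$, let $\din(S)$ and $\dout(S)$ count the edges entering and leaving $S$. A graph is $k$-connected exactly when $\din(S)\ge k$ for all nonempty proper $S\subseteq V$. A \emph{source} is a strongly connected component $S$ with $\din(S)=0$, and a \emph{sink} is one with $\dout(S)=0$.

\begin{definition}[Tester]
Fix $d\ge k$ and one of the two classes of graphs, $d$-bounded or $d$-out-bounded. A graph in the class is \emph{$\eps$-far} from $k$-connected if more than $\eps dn$ edge insertions and deletions are needed to turn it into a $k$-connected graph in the class. An \emph{$\eps$-tester} receives $n$ and query access to the outgoing lists. It accepts $k$-connected graphs and rejects $\eps$-far graphs, each with probability at least $2/3$.
\end{definition}

As in~\cite{CPS16,PW23}, we fix $k,d,\eps$ and let $n$ be sufficiently large. Constant factors in query bounds may depend on $k,d,\eps$. Constants in exponents and in bounds on the degrees of polynomials are absolute.

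\begin{definition}[Thresholds]\label{def:theta}
For integers $t\ge0$ and $D\ge2$, let
\[
\err_t(D)=\min_{\deg P\le t}\ \max_{x\in\{0,\dots,D\}}\big|P(x)-\mathbf 1[x=0]\big|,
\]
where $P$ ranges over real polynomials. Given $d\ge2$, let $D_1=d$ and $D_s=(d-1)s$ for $s\ge2$, and set
\[
\theta_t=\max_{s\ge1}\frac{2\err_t(D_s)}{ds}.
\]
\end{definition}

In a $d$-bounded graph, at most $D_s$ edges enter a strongly connected set of $s$ vertices, because such a set spans at least $s$ edges when $s\ge2$. Since $\err_t(D)\le\err_0(D)=1/2$, the maximum is attained and $\theta_0=1/d$. The following estimates are standard for the OR function~\cite{NS94}. We prove them in Appendix~\ref{app:theta}.

\begin{lemma}\label{lem:theta}
Let $t\ge1$. Then $2\err_t(D)\le D/t^2$, and $2\err_t(D)\ge0.9$ if $D\ge31t^2$. Consequently, $\frac{0.9}{62t^2+d}\le\theta_t\le\frac1{t^2}$.
\end{lemma}

In particular, $\theta_t<\eps$ as soon as $t>1/\sqrt\eps$. Conversely, $\theta_t\le\eps\le\frac1{2d}$ implies $62t^2\ge0.4/\eps$, and so $t\ge\frac1{13\sqrt\eps}$.

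\section{Lower bound for testing strong connectedness}\label{sec:lb}

This section proves the lower half of our main result. Its two lemmas are used again in Section~\ref{sec:k-lb}.

\begin{theorem}\label{thm:lb}
Let $d\ge2$, $t\ge2$, and $0<\eps<\theta_{t-1}$. Every $\eps$-tester for strong connectedness of $d$-bounded graphs makes $\Omega(n^{1-1/t})$ queries.
\end{theorem}

Two distributions on sets $X\subseteq[D]$ are \emph{$\tau$-wise indistinguishable} if $\Pr[B\subseteq X]$ is the same under both whenever $|B|\le\tau$. Equivalently, their marginals on any $\tau$ coordinates agree. The next lemma is an instance of the duality between this notion and polynomial approximation~\cite{BIVW16,WY19}.

\begin{lemma}\label{lem:dual}
If $\err_\tau(D)>0$, there are $\tau$-wise indistinguishable distributions $\nu^+,\nu^-$ on subsets of $[D]$ with $\nu^+(\emptyset)=0$ and $\nu^-(\emptyset)=2\err_\tau(D)$.
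\end{lemma}

\begin{proof}
By linear programming duality, some $\psi:\{0,\dots,D\}\to\mathbb R$ with $\|\psi\|_1=1$ and $\psi(0)=\err_\tau(D)$ is orthogonal to all polynomials of degree at most $\tau$. Since $\psi$ sums to zero, its positive and negative parts have mass $1/2$ each. To sample from $\nu^-$, draw $x$ from the normalized positive part and output a uniformly random subset of size $x$. Define $\nu^+$ likewise from the negative part. Given $x$, the probability of $B\subseteq X$ is $\binom x{|B|}/\binom D{|B|}$, a polynomial of degree $|B|$ in $x$.
\end{proof}

We hide such sets in a graph as follows. Ports will be potential heads of edges, and sockets will be potential tails.

\begin{definition}[Random wiring]\label{def:wiring}
Let $\mu$ be a distribution on subsets of $[D]$ with mean size $\xbar$, and let $\eta>0$. There are $N$ groups of $D$ \emph{ports} each, and $M=\ceil{(1+\eta)\xbar N}$ \emph{sockets}. In each group, independently draw a set of \emph{occupied} ports from $\mu$. Let $O$ be the set of all occupied ports. If $\big||O|-\xbar N\big|>\eta\xbar N/2$, the wiring \emph{fails}, and everything built from it is defined arbitrarily. Otherwise, assign the ports in $O$ to distinct uniformly random sockets. The remaining sockets are \emph{idle}.
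\end{definition}

A \emph{probe} to a socket returns its port or reports that it is idle. By symmetry, the sequence of answers to $q$ probes at distinct sockets has the same distribution however the sockets are chosen, even adaptively. We call this distribution the \emph{$\mu$-view}.

\begin{lemma}\label{lem:wiring}
Fix $\eta>0$, and let $N,q\to\infty$ with $q=o(N)$. Let $t\ge2$, and let $\mu^+,\mu^-$ be $(t-1)$-wise indistinguishable distributions on subsets of $[D]$, both with $\E|X|\ge1$ and $\E|X|^2=O(1)$. Here $t$, $D$, and $\mu^\pm$ may depend on $N$. Then both wirings fail with probability $o(1)$, and
\[
\SD(\mu^+\text{-view},\mu^-\text{-view})\le N\sum_{j\ge t}\binom Dj\Big(\frac{4q}N\Big)^j+o(1).
\]
In particular, for fixed $t$ and $D$ and $q=\floor{cN^{1-1/t}}$, the distance is at most $2^D(4c)^t+o(1)$.
\end{lemma}

\begin{proof}
Since $t\ge2$, the two distributions have the same $\xbar$ and hence the same $M$. Let $m_0=\ceil{\xbar N}$ and $w=N^{3/4}q^{-1/4}$. Then $w=o(N)$ and $w/\sqrt N\to\infty$. By Chebyshev's inequality, $\big||O|-m_0\big|\le w$ with probability $1-o(1)$, and in that case the wiring does not fail.

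Fix such a set $O$. The view is generated from two independent objects: a \emph{pattern}, which says which of the $q$ answers are idle, and a uniformly random sequence of $q$ distinct elements of $O$, which supplies the other answers in order.

After $i$ answers of which $j$ are ports, the next answer is a port with probability $\frac{|O|-j}{M-i}$. This differs by $O(w/N)$ from $\frac{m_0-j}{M-i}$, which is bounded away from $0$ and $1$. So the pattern has Kullback--Leibler divergence $O(qw^2/N^2)=O(\sqrt{q/N})$ from the pattern generated with $m_0$ in place of $|O|$, by the chain rule. By Pinsker's inequality, we may use the latter pattern at a cost of $o(1)$ in statistical distance.

Let $O'$ contain each element of $O$ independently with probability $p=2q/N$. Since $|O|\ge N-w$, we have $|O'|\ge q$ with probability $1-o(1)$. Conditioned on this event, $q$ random distinct elements of $O'$ are distributed as $q$ random distinct elements of $O$. Thus each view is $o(1)$-close to a randomized function of $O'$, and the function is the same for $\mu^+$ and $\mu^-$.

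Now remove the conditioning on $O$. The set $O'$ consists of $N$ independent parts, one in each group. By inclusion--exclusion, a part equals $A\subseteq[D]$ with probability
\[
\sum_{B\supseteq A}(-1)^{|B\setminus A|}\,p^{|B|}\Pr[B\subseteq X].
\]
The terms with $|B|<t$ agree for $\mu^+$ and $\mu^-$, and each $B$ occurs for $2^{|B|}$ sets $A$. So the two distributions of a part are at distance at most $\sum_{j\ge t}\binom Dj(2p)^j$. Summing over the parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $s$ attain the maximum in the definition of $\theta_{t-1}$. Put $D=D_s$ and $\delta=2\err_{t-1}(D)$, so that $\delta>\eps ds$. Take $\nu^\pm$ from Lemma~\ref{lem:dual} with $\tau=t-1$. Their common mean size satisfies $1\le\xbar<D$, because $\nu^+(\emptyset)=0$ and $\nu^-(\emptyset)>0$. Fix a small $\eta>0$ and a large integer $L$ such that
\[
(1+\eta)\xbar<D\qquad\text{and}\qquad\delta>\eps ds',\quad\text{where } s'=s+\frac{D+1}L+2\eta D.
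\]
Let $N=\floor{(n-L)/(Ls')}$. The number of sockets in a wiring satisfies $N\le M\le DN$.

\paragraph{Graph primitives.}
A \emph{supernode} is a single vertex if $s=1$, and a directed $s$-cycle otherwise. Under the degree bound, it has room for $D$ incoming edges, which we call its ports, and for $D$ outgoing edges. We form $L$ \emph{layers} of $N$ supernodes each. All remaining vertices form one directed cycle, the \emph{hub}. It has at least $(D+1)N+2\eta DLN+L$ vertices, so all hub vertices named below can be distinct.

\paragraph{Hard distributions.}
In $\Dyes$, every layer receives an independent wiring of $\nu^+$, with one group of ports for each supernode. In $\Dno$, we use $\nu^-$. The sockets of the first layer are placed on $M$ hub vertices. The sockets of layer $i>1$ are placed on layer $i-1$ in a fixed way that respects the out-degree bound and gives every supernode at least one socket. We add the following edges.
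\begin{itemize}
\item Each socket that is not idle gets an edge to its port.
\item For each layer, we reserve $\ceil{2\eta\xbar N}$ hub vertices. The idle sockets of its wiring get edges to distinct uniformly random reserved vertices.
\item Each supernode of the last layer gets an edge to its own hub vertex.
\end{itemize}
Finally, we merge parallel edges. With probability $1-o(1)$ no wiring fails, and then there are enough reserved vertices and the graph is simple and $d$-bounded.

Every supernode has an edge to the next layer or to the hub. In $\Dyes$, every supernode also has an edge from the previous layer or from the hub, so the graph is strongly connected. In $\Dno$, each supernode independently has no occupied port with probability $\delta$. So with probability $1-o(1)$ there are at least $(\delta-o(1))LN>\eps dn$ sources. Each needs a new incoming edge, so the graph is $\eps$-far from strongly connected.

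\paragraph{Completing the proof.}
A query to a vertex can be answered by probing its at most $d$ sockets, replacing each new idle answer by a fresh random reserved vertex. Hence the output of a tester with at most $q/d$ queries is a randomized function of $L$ independent views. Let $q=\floor{cN^{1-1/t}}$. By Lemma~\ref{lem:wiring}, its acceptance probabilities under $\Dyes$ and $\Dno$ differ by at most $L2^D(4c)^t+o(1)$. For a small constant $c$, this is less than $1/4$. A correct tester makes them differ by at least $1/3-o(1)$, and $N=\Omega(n)$.
\end{proof}

\section{Connectedness Testers}\label{sec:testers}

We first give an estimation procedure shared by all our testers. We then apply it to strong connectedness and to $k$-connectedness.

\subsection{Estimating Sums over Windows}

\begin{definition}[Window]
Fix a constant $R$. A \emph{window} of a vertex $v$ is a set $B_v\ni v$ such that every $u\in B_v$ has paths of length at most $R$ both to and from $v$. For $u\in B_v$, let $x^v_u$ be the number of edges that enter $u$ from outside $B_v$, and let $x^v=(x^v_u)_{u\in B_v}$.
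\end{definition}

\begin{lemma}\label{lem:estimate}
Fix $d$, $R$, $\eta>0$, and a finite family of real functions. Suppose that each vertex $v$ of a $d$-out-bounded graph has a window $B_v$ and a function $f_v$ from the family, both computable deterministically from $v$ with $O(1)$ queries. Then $\Phi=\sum_vf_v(x^v)$ can be estimated within $\eta n$, with probability at least $0.9$, using
\begin{enumerate}
\item[(a)] $O(n^{1-1/t})$ queries, if the graph is $d$-bounded and the functions are polynomials of total degree at most $t$, where $t\ge1$;
\item[(b)] $O(n/\log n)$ queries, if for some constant $k$ the functions depend only on the values $\min\{x_u,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rate $p\le1$ chosen below, query $\Poi(pdn)$ independent uniformly random pairs $(w,i)\in V\times[d]$. Each edge is then drawn $\Poi(p)$ times, independently of the others. Let $Y^v_u$ count the draws of edges that enter $u$ from outside $B_v$. For each $v$, the variables $Y^v_u\sim\Poi(px^v_u)$ are independent. We will construct functions $g_v$ such that, for every possible $x$ and independent $Y_u\sim\Poi(px_u)$,
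\begin{equation}\label{eq:g}
\big|\E[g_v(Y)]-f_v(x)\big|\le\eta/3\qquad\text{and}\qquad\E[g_v(Y)^2]\le cn,
\end{equation}
where $c>0$ is as small a constant as we wish.

\emph{The estimator.}
Assume~\eqref{eq:g}. If $B_v\cap B_{v'}=\emptyset$, then $Y^v$ and $Y^{v'}$ depend on disjoint sets of edges and are independent. Otherwise, $v'$ is reachable from $v$ in $2R$ steps, which holds for $O(1)$ vertices $v'$. So $\sum_vg_v(Y^v)$ has variance $O(cn^2)$. For small $c$, it is within $2\eta n/3$ of $\Phi$ with probability at least $0.99$. Write it as
\[
\sum_vg_v(0)+\sum_{v:\,Y^v\ne0}\big(g_v(Y^v)-g_v(0)\big).
\]
Taking $x=0$ in~\eqref{eq:g} gives $g_v(0)=O(1)$. So $O(1)$ random vertices suffice to estimate the first sum within $\eta n/3$ with probability $0.99$. The second sum can be computed exactly with $O(1)$ queries per draw, because every $v$ with $u\in B_v$ is reachable from $u$ in $R$ steps. We abort if there are more than $100pdn$ draws, which has probability at most $0.01$. The total is $O(1+pn)$ queries.

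\emph{Part (a).}
Let $(y)_j=y(y-1)\cdots(y-j+1)$. Obtain $g_v$ from $f_v$ by replacing each monomial $\prod_ux_u^{j_u}$ with $\prod_u(Y_u)_{j_u}/p^{j_u}$. For $Y\sim\Poi(\lambda)$, we have $\E[(Y)_j]=\lambda^j$, so $g_v$ is unbiased. Moreover, $\E[(Y)_j^2]=\sum_{i=0}^j\binom ji^2i!\,\lambda^{2j-i}$, which is $O(p^j)$ for $\lambda\le pd$. Thus $\E[g_v(Y)^2]=O(p^{-t})$, and~\eqref{eq:g} holds for $p=Cn^{-1/t}$ with a large constant $C$.

\emph{Part (b).}
We use a smoothing in the spirit of~\cite{OSW16}. The Laguerre polynomials $\cL_i(y)=\sum_j\binom ij\frac{(-y)^j}{j!}$ satisfy
\[
|\cL_i(y)|\le e^{y/2}\qquad\text{and}\qquad(1-z)\sum_{i\ge0}z^i\cL_i(y)=e^{-yz/(1-z)}
\]
for $y\ge0$ and $0\le z<1$~\cite[Chapter~22]{AS64}. Given an integer $a\ge1$ and $\zeta\in(0,1)$, let $z=1-p/a$ and $h=\ceil{\frac ap\ln\frac1\zeta}$, and define
\[
\gamma_a(Y)=(-1)^Y(1-z)\sum_{i<h}z^i\binom iY.
\]
Then $|\gamma_a|\le2^h$. For $Y\sim\Poi(px)$, its expectation is $(1-z)\sum_{i<h}z^ie^{-px}\cL_i(px)$. The full series equals $e^{-px/(1-z)}=e^{-ax}$, and the omitted terms total at most $z^h\le\zeta$ in absolute value. So $|\E[\gamma_a(Y)]-e^{-ax}|\le\zeta$ for all $x\ge0$.

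The function $f_v$ is a linear combination of products of indicators $\mathbf 1[x_u=j]$ with $j<k$. On the nonnegative integers, each indicator agrees with a continuous function of $e^{-x_u}\in[0,1]$. By the Weierstrass theorem, $f_v$ is uniformly within $\eta/6$ of a fixed polynomial in the variables $e^{-x_u}$. Obtain $g_v$ by replacing each power $e^{-ax_u}$, $a\ge1$, in its monomials with $\gamma_a(Y_u)$. By independence, a small constant $\zeta$ gives the first condition in~\eqref{eq:g}. Also, $|g_v|\le2^{C/p}$ for a constant $C$. For $p=4C/\log n$ we get $g_v^2\le\sqrt n$, which gives the second condition.
\end{proof}

\subsection{Strong Connectedness Tester}

The next theorem matches Theorem~\ref{thm:lb}.

\begin{theorem}\label{thm:ub}
Let $d\ge2$, $t\ge1$, and $\eps>\theta_t$. There is an $\eps$-tester for strong connectedness of $d$-bounded graphs that makes $O(n^{1-1/t})$ queries.
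\end{theorem}

We need a bound on the distance in which the number of sources has coefficient exactly $1$. It is proved in Appendix~\ref{app:repair}.

\begin{lemma}\label{lem:repair1}
For $d\ge2$, a $d$-bounded graph with $a$ sources and $b$ sinks can be turned into a strongly connected $d$-bounded graph by at most $a+2b$ edge modifications.
\end{lemma}

Let $\eta=(\eps-\theta_t)d/6$ and $R=\ceil{2/\eta}$. An edge is \emph{short} if it lies on a directed cycle of length at most $R$. A \emph{piece} is a strongly connected component, with at most $R$ vertices, of the graph formed by $V$ and the short edges. For $s\le R$, let $P_s$ be a polynomial attaining $\err_t(D_s)$.

\begin{algorithm}[h]
\caption{Strong Connectedness Tester}\label{alg:strong}
\begin{algorithmic}[1]
\State Sample $\ceil{6/\eta}$ random vertices; \textbf{reject} if one of them reaches at most $R$ vertices\label{step:sinks}
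\State Estimate $\Phi=\sum_{\text{pieces }C}P_{|C|}(\din(C))$ within $\eta n$, using Lemma~\ref{lem:estimate}(a)\label{step:estimate}
\State \textbf{Reject} if the estimate exceeds $\theta_tdn/2+2\eta n$, and \textbf{accept} otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
\emph{Query complexity.}
Step~\ref{step:sinks} takes $O(1)$ queries, and so does deciding whether an edge is short. Every short edge lies on a cycle of short edges. Hence a search from $v$ along short edges, stopped after $R+1$ vertices, finds the piece $C$ containing $v$ or shows that there is none. In the first case, let $B_v=C$ and $f_v(x)=P_{|C|}(\sum_ux_u)/|C|$. In the second, let $B_v=\{v\}$ and $f_v=0$. Then $\sum_vf_v(x^v)=\Phi$, so Step~\ref{step:estimate} takes $O(n^{1-1/t})$ queries.

\emph{Acceptance of strongly connected graphs.}
The pieces $C$ with $\din(C)=0$ are exactly the sources with at most $R$ vertices. Let $a'$ be their number. The pieces are disjoint and satisfy $\din(C)\le D_{|C|}$, so
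\begin{equation}\label{eq:bias}
|\Phi-a'|\le\sum_C\err_t(D_{|C|})\le\sum_C\frac{\theta_td|C|}2\le\frac{\theta_tdn}2.
\end{equation}
If the graph is strongly connected and $n>R$, then Step~\ref{step:sinks} does not reject and $a'=0$. So the tester accepts with probability at least $0.9$.

\emph{Rejection of far graphs.}
At most $n/R\le\eta n/2$ strongly connected components have more than $R$ vertices. If there are more than $\eta n$ sinks, then at least $\eta n/2$ vertices reach at most $R$ vertices, and Step~\ref{step:sinks} rejects with probability at least $1-e^{-3}$. Otherwise, Lemma~\ref{lem:repair1} gives $a'\ge\eps dn-2.5\eta n=\theta_tdn+3.5\eta n$. By~\eqref{eq:bias}, $\Phi\ge\theta_tdn/2+3.5\eta n$, and the tester rejects with probability at least $0.9$.
\end{proof}

\subsection{$k$-Connectedness Tester}

\begin{theorem}\label{thm:k-ub}
Let $d\ge k\ge1$ and $\eps\in(0,1)$. There are $\eps$-testers for $k$-connectedness that make
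\begin{enumerate}
\item[(a)] $O(n^{1-1/t})$ queries on $d$-bounded graphs, where $t=O(k/\sqrt\eps)$;
\item[(b)] $O(n/\log n)$ queries on $d$-out-bounded graphs.
\end{enumerate}
\end{theorem}

Far graphs contain many violating sets by the following theorem of Frank. It ignores degree bounds, so we add a lemma, proved in Appendix~\ref{app:repair}, that restores them.

\begin{fact}[\cite{Fra92}]\label{fact:frank}
The least number of new edges that make a graph $k$-connected is the largest value of $\sum_{S\in\cF}(k-\din(S))$ or $\sum_{S\in\cF}(k-\dout(S))$ over all families $\cF$ of disjoint nonempty proper vertex sets.
\end{fact}

\begin{lemma}\label{lem:repairk}
Let $d\ge k$. If a $d$-bounded graph can be made $k$-connected by adding $a$ edges, then at most $12a+4d$ modifications turn it into a $k$-connected $d$-bounded graph. The same holds for $d$-out-bounded graphs.
\end{lemma}

We obtain our polynomials from decision trees. Lin and Lin~\cite{LL16} showed that a decision tree of depth $T$, whose answers can be guessed with at most $K$ mistakes, has a bounded-error quantum simulation with $O(\sqrt{TK})$ queries. The acceptance probability of a quantum algorithm with $Q$ queries is a polynomial of degree at most $2Q$~\cite{BBCMW01}. Always guessing $0$, and taking a majority over repetitions, gives the following.

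\begin{fact}[\cite{LL16,BBCMW01}]\label{fact:poly}
Let $F:\{0,1\}^m\to\{0,1\}$ be computed by a decision tree of depth at most $T$ that reads at most $K$ ones on every input, where $K\ge1$. For every $\zeta\in(0,1/3)$, some polynomial of degree $O(\sqrt{TK}\log\frac1\zeta)$ takes values in $[0,1]$ on $\{0,1\}^m$ and is within $\zeta$ of $F$ there.
\end{fact}

The next lemma is the main step.

\begin{lemma}\label{lem:local}
Let $G$ be $d$-bounded, let $B_v\ne V$ be a window, and let $\rho\ge1$ and $\zeta\in(0,1/3)$. There is a polynomial $P$ of degree $O(k\sqrt\rho\log\frac1\zeta)$, determined by $G[B_v]$, $v$, and the parameters, such that $P(x^v)\ge0$ and:
\begin{itemize}
\item if $G$ is $k$-connected, then $P(x^v)\le\zeta$;
\item if some $S$ with $v\in S\subseteq B_v$ has $d|S|\le\rho\,(k-\din(S))$, then $P(x^v)\ge1-\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
Add to $G[B_v]$ a vertex $\sigma$ with $d$ parallel edges, called \emph{slots}, to each $u\in B_v$. A set of slots is \emph{routable} if its members are the first edges of edge-disjoint paths from $\sigma$ to $v$. Algorithm~\ref{alg:tree}, with a fixed rule for choosing $T$, is a decision tree whose input $y$ has one bit for each slot.

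\begin{algorithm}[h]
\caption{Decision tree for a window}\label{alg:tree}
\begin{algorithmic}[1]
\State $I\gets\emptyset$; $Z\gets\emptyset$
\Loop~$\floor\rho+1$ times:
\State Choose a routable set $T\supseteq I$ of $k$ slots with $T\cap Z=\emptyset$; if there is none, \Return $1$
\State Read $y$ on $T\setminus I$; add the slots of value $1$ to $I$ and those of value $0$ to $Z$
\EndLoop
\State \Return $0$
\end{algorithmic}
\end{algorithm}

The tree reads at most $2k\rho$ bits. The set $I$ only grows and is always contained in the current $T$, so the tree reads at most $k$ ones.

Consider any $y$ with exactly $x^v_u$ ones among the slots of each $u$. Identify the slots of value $1$ with the edges of $G$ that enter $B_v$.

Suppose that $G$ is $k$-connected. By Menger's theorem, the slots of value $1$ support a flow of value $k$ from $\sigma$ to $v$. Start from a flow that routes $I$, and augment it to value $k$ using only slots of value $1$. An augmenting path never removes flow from an edge leaving $\sigma$. So a valid $T$ always exists, and the tree returns $0$.

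Suppose instead that $S$ is as in the second item, and let $\gamma=k-\din(S)>0$. In every round, the $k$ paths that route $T$ enter $S$ by distinct edges. Only $k-\gamma$ of the edges entering $S$ are edges of $G[B_v]$ or slots of value $1$. So $T$ contains at least $\gamma$ slots of value $0$ with heads in $S$, and all of them are newly added to $Z$. There are only $d|S|\le\rho\gamma$ slots with heads in $S$. Hence at most $\floor\rho$ rounds are completed, and the tree returns $1$.

Apply Fact~\ref{fact:poly} to the tree, and make the polynomial multilinear. Following~\cite{MP69}, let $P(x)$ be its average over all $y$ with $x_u$ ones among the slots of each $u$. A monomial with $j_u$ slots of each $u$ averages to $\prod_u\binom{x_u}{j_u}/\binom d{j_u}$. So $P$ is a polynomial of no larger degree, and it has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k-ub}]
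Let $\beta=\eps/13$ and $R=\ceil{4/\beta}$. Let $B_v$ consist of all vertices with paths of length at most $R$ to and from $v$. The set $B_v$ and the outgoing lists of its vertices can be found with $O(1)$ queries, and $B_v\ne V$ for large $n$.

For part (a), let $\rho_i=2^{-i}\cdot4/\beta$ for all $i\ge0$ with $\rho_i\ge1$. Let $P_{v,i}$ be the polynomial of Lemma~\ref{lem:local} for $\rho_i$ and $\zeta_i=4^{-i}/8$, and set $f_v=\sum_iP_{v,i}/\rho_i$. Its degree is
\[
\max_i\ O\big((i+1)2^{-i/2}k/\sqrt\beta\big)=O(k/\sqrt\eps).
\]
For part (b), let $f_v(x^v)$ be $1$ if some $S$ with $v\in S\subseteq B_v$ has $\din(S)<k$, and $0$ otherwise. Given $G[B_v]$, this depends only on the values $\min\{x^v_u,k\}$. In both parts, the functions come from a finite family because $|B_v|=O(1)$.

The tester samples $\ceil{4/\beta}$ vertices $v$ and rejects if, for one of them, some nonempty $S\subseteq B_v$ has $\dout(S)<k$. Otherwise, it estimates $\Phi=\sum_vf_v(x^v)$ within $\beta n/16$ and rejects exactly when the estimate exceeds $\beta n/8$. The query bounds follow from Lemma~\ref{lem:estimate}.

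\emph{Acceptance of $k$-connected graphs.}
The first step does not reject. In part (a), we have $f_v(x^v)\le\sum_i\zeta_i/\rho_i\le\beta/16$. In part (b), we have $f_v(x^v)=0$. So the tester accepts with probability at least $0.9$.

\emph{Rejection of far graphs.}
By Lemma~\ref{lem:repairk}, for large $n$ one of the two sums in Fact~\ref{fact:frank} is at least $\beta dn$ for some family $\cF$. Call the term of $S$ in this sum its \emph{slack}, and discard the sets whose slack is not positive. Replace each $S$ by a source of $G[S]$ if the sum concerns $\din$, and by a sink of $G[S]$ otherwise. This does not decrease the slack, and now every set in $\cF$ is strongly connected.

Adapting a notion of~\cite{PPRV26}, define the \emph{quality} $\qual(v)$ of $v\in S\in\cF$ as the slack of $S$ divided by $d|S|$. All other vertices have quality $0$. Then $\qual(v)\le1$ and $\sum_v\qual(v)\ge\beta n$. Let $U=\{v:\qual(v)\ge\beta/4\}$, so that
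\[
|U|\ge\sum_{v\in U}\qual(v)\ge\tfrac34\beta n.
\]
For $v\in U$, the set $S\in\cF$ containing $v$ has at most $4k/(\beta d)\le R$ vertices, and hence $S\subseteq B_v$.

If the sum concerns $\dout$, the first step samples a vertex of $U$, and rejects, with probability at least $1-e^{-3}$. Suppose that it concerns $\din$. In part (b), $\Phi\ge|U|\ge\frac34\beta n$. In part (a), each $v\in U$ has an index $i$ with $\qual(v)/2<1/\rho_i\le\qual(v)$. Lemma~\ref{lem:local} gives $P_{v,i}(x^v)\ge7/8$, so $f_v(x^v)\ge\frac7{16}\qual(v)$. All terms are nonnegative, so $\Phi\ge\frac{21}{64}\beta n$. In both parts $\Phi>\beta n/4$, and the tester rejects with probability at least $0.9$.
\end{proof}

\section{Lower bounds for $k$-connectedness testing}\label{sec:k-lb}

We prove a lower bound for each part of Theorem~\ref{thm:k-ub}. In both statements, $c>0$ is an absolute constant.

\begin{theorem}\label{thm:k-lb}
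Let $d>k\ge2$ and $\eps\le\frac1{800k^3d}$. There is an integer $t\ge c\sqrt{\frac{k(d-k)}{\eps d}}$ such that every $\eps$-tester for $k$-connectedness of $d$-bounded graphs makes $\Omega(n^{1-1/t})$ queries.
\end{theorem}

\begin{theorem}\label{thm:out-lb}
Let $d>k\ge1$ and $\eps\le\frac c{kd}$. Every $\eps$-tester for $k$-connectedness of $d$-out-bounded graphs makes $\Omega(n/\log n)$ queries.
\end{theorem}

A \emph{block} of size $s>k$ has vertex set $\mathbb Z_s$ and edges from each $i$ to $i+1,\dots,i+k$. After any $k-1$ vertices are deleted, each remaining vertex has an edge to the next remaining one. So a block is $k$-vertex-connected, and hence $k$-connected. A graph partitioned into blocks is therefore $k$-connected exactly when the graph obtained by contracting the blocks is.

\begin{proof}[Proof of Theorem~\ref{thm:k-lb}]
Let $r=\floor{k/2}$, let $s$ be the largest even integer not exceeding $\frac1{20kd\eps}$, and let $b=(d-k)s/2$. Then $s\ge40k^2$ and $b\ge80$.

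\paragraph{Graph primitives.}
We encode a parity by two interleaved paths, as in~\cite{DHHM06}. The \emph{ladder} is an undirected graph with nodes $(i,j)$, where $0\le i\le r$ and $j\in\{0,1\}$. For $i\in[r]$ and $\alpha\in\{0,1\}$, it has two \emph{links of type $(i,\alpha)$}, joining $(i-1,j)$ to $(i,j\oplus\alpha)$ for $j=0,1$. The $2r$ nodes other than $(0,1)$ and $(r,0)$ are \emph{terminals}.

A \emph{supernode} consists of $10r+1$ blocks of size $s$: blocks $A_e$ and $B_e$ for every link $e$, a block $J_y$ for every terminal $y$, and a block $Z$. It is attached to a large block, the \emph{hub}, and has the following \emph{fixed edges}:
\begin{itemize}
\item one edge $A_e\to B_e$ for each link $e$, and one edge $B_e\to J_y$ for each terminal endpoint $y$ of $e$;
\item one edge $J_y\to Z$ for each terminal $y$, and $k-2r$ edges from the hub to $Z$;
\item $k$ edges from $Z$ to every other block of the supernode, and $k$ edges from every block of the supernode to the hub.
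\end{itemize}
Half of the vertices of each $A_e$ carry $d-k$ ports each. So $A_e$ has $b$ ports, and the supernode has $D=4rb$. There are at most $20k^2\le s/2$ fixed edges, and we give them distinct endpoints that carry no ports.

Take $N=\floor{n/(8ks)}$ supernodes, and let the hub contain all other vertices. Wire the ports with $\eta=1$, placing at most $d-k$ sockets on each of $4rsN$ hub vertices that are not endpoints of fixed edges. There is enough room, since $(10r+1)+4r+1\le8k$. Idle sockets get no edge, and parallel edges are merged. The graph is simple and $d$-bounded.

A link $e$ is \emph{active} if $A_e$ has an occupied port. A supernode is \emph{good} if its terminals can be matched to distinct incident active links. After contracting the blocks, every simple path from the hub to $Z$ is a single edge or passes through blocks $A_e,B_e,J_y$ with $e$ active. So there are $k$ edge-disjoint such paths exactly when the supernode is good. If all supernodes are good, the edges in the third item make the graph $k$-connected. A supernode that is not good contains a nonempty set $S$ with $\din(S)<k$, by Menger's theorem, and so it needs a new incoming edge.

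Suppose that for each \emph{level} $i\in[r]$, the active links are exactly the two of one type $(i,\alpha_i)$. They form two disjoint paths of $r$ links each. If $\sum_i\alpha_i$ is even, each path has one end that is not a terminal, so the supernode is good. If the sum is odd, one path has $r+1$ terminals, so the supernode is not good.

\paragraph{Hard distributions.}
A \emph{configuration} specifies a pair $(X_{i,0},X_{i,1})$ of subsets of $[b]$ for each level $i$. Both links of type $(i,\alpha)$ use $X_{i,\alpha}$ as their set of occupied ports. A level is \emph{doubled} if both of its sets are nonempty.

Let $\tau=\lfloor\sqrt{b/31}\rfloor\ge1$. Lemmas~\ref{lem:theta} and~\ref{lem:dual} give $\tau$-wise indistinguishable distributions $\nu^\pm$ on subsets of $[b]$ with $\nu^+(\emptyset)=0$ and $\delta:=\nu^-(\emptyset)\ge0.9$. Define a signed measure on pairs by
\[
\phi=\tfrac12\big(\nu^+\otimes\nu^--\nu^-\otimes\nu^+\big).
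\]
It is orthogonal to every function of at most $\tau$ of the $2b$ coordinates, and it vanishes on $(\emptyset,\emptyset)$. It is nonnegative on the pairs $(X,\emptyset)$ and nonpositive on the pairs $(\emptyset,X)$, with absolute mass $\delta/2$ on each kind. Its absolute mass on doubled pairs is at most $1-\delta\le\delta/9$.

In $\phi^{\otimes r}$, the configurations without doubled levels may carry only an exponentially small share of the mass. We correct this with a device of Sherstov~\cite{She12}. Let $\ell=\floor{r/2}$, and for a configuration $\omega$ with $j$ doubled levels, set
\[
\Psi(\omega)=\phi^{\otimes r}(\omega)\,Q(j),\qquad\text{where } Q(j)=\prod_{i=1}^\ell\Big(1-\frac ji\Big).
\]
Let $\mu^+$ and $\mu^-$ be the normalized positive and negative parts of $\Psi$, and let $t=(r-\ell)(\tau+1)\ge2$.

\begin{claim}\label{clm:parity}
The distributions $\mu^\pm$ are $(t-1)$-wise indistinguishable. Under $\mu^+$, a supernode is always good. Under $\mu^-$, it is good with probability at most $1/2$.
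\end{claim}

\begin{proof}
The factor $Q(j)$ is a linear combination of functions of at most $\ell$ levels each. Multiply one of them by a function of fewer than $t$ coordinates. Among the at least $r-\ell$ other levels, there is one in which the product depends on at most $\tau$ coordinates. Summing against $\phi$ over that level gives zero. Thus $\Psi$ is orthogonal to all functions of fewer than $t$ coordinates. In particular, its two parts have equal mass. Each port is determined by one coordinate, so the first statement follows.

In the support of $\Psi$, every level has a nonempty set. If some level is doubled, we can choose one active type in each level so that the sum is even, and so the supernode is good. If no level is doubled, then $Q(0)=1$ and the sign of $\Psi$ is $(-1)^{\sum_i\alpha_i}$. This proves the second statement.

The configurations without doubled levels have absolute mass $\delta^r$, and half of it lies on odd sums. We have $Q(j)=0$ for $1\le j\le\ell$, and $|Q(j)|=\binom{j-1}\ell\le2^j$ for $j>\ell$. So the other configurations have absolute mass at most
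\[
\delta^r\sum_{j>\ell}\binom rj\Big(\frac29\Big)^j\le\delta^r\,2^r4^{-(\ell+1)}\le\delta^r.
\]
Hence the negative part has mass at most $\delta^r$, of which $\delta^r/2$ lies on supernodes that are not good.
\end{proof}

\paragraph{Query lower bound.}
With probability $1-o(1)$, the wiring of $\mu^+$ gives a $k$-connected graph. With probability $1-o(1)$, the wiring of $\mu^-$ gives at least $(\frac12-o(1))N>\frac n{20ks}\ge\eps dn$ supernodes that are not good, and thus an $\eps$-far graph. A query can be answered with at most $d$ probes, so Lemma~\ref{lem:wiring} shows that $\Omega(n^{1-1/t})$ queries are needed. Finally, $t\ge\frac r2\sqrt{b/31}$, where $r\ge k/3$ and $b\ge\frac{d-k}{80kd\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out-lb}]
We need about $\log n$ matching moments together with a bounded mean and variance. For this we modify \v Spalek's dual polynomial for OR~\cite{Spa08}.

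\paragraph{Hard distributions.}
Let $t=\ceil{2\log n}$, $D=t^2$, and $\Lambda=\{0,1,4,\dots,t^2\}\cup\{2,3,5\}$. For $x\in\Lambda$, set
\[
\psi(x)=\frac{30\,(t!)^2}{\prod_{y\in\Lambda\setminus\{x\}}(y-x)}.
\]
Then $\psi(0)=1$. Up to scaling, these are the weights of a divided difference, so $\psi$ is orthogonal to all polynomials of degree at most $|\Lambda|-2=t+2$. For $j\in[t]$, we have $\prod_{0\le i\le t,\,i\ne j}|i^2-j^2|=(t-j)!\,(t+j)!/2\ge(t!)^2/2$, and so
\[
|\psi(j^2)|\le\frac{60}{|(j^2-2)(j^2-3)(j^2-5)|}.
\]
For $x\in\{2,3,5\}$, we have $|\psi(x)|\le30/\prod_{i=1}^t|1-x/i^2|$, and this product tends to a nonzero limit. Hence $\sum_x(1+x^2)|\psi(x)|$ is bounded by an absolute constant.

The construction in Lemma~\ref{lem:dual}, applied to $\psi/\|\psi\|_1$, gives $(t-1)$-wise indistinguishable distributions $\nu^\pm$ on subsets of $[D]$. They satisfy $\nu^+(\emptyset)=0$, $\nu^-(\emptyset)\ge\delta$, and $\E|X|^2\le C_0$, for absolute constants $\delta>0$ and $C_0$.

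Let $N=\floor{n/(Ck)}$ for a large absolute constant $C$. Take $N$ blocks of size $k+1$, and a hub block on all other vertices. Each small block has $k$ edges to the hub, $k-1$ edges from the hub, and $D$ ports on one of its vertices. Wire the ports according to $\nu^+$ or $\nu^-$ with $\eta=1$, placing the sockets on the hub. Idle sockets get no edge. Since the mean size is bounded, all sockets and all tails of the other added edges can be distinct vertices. The graph is then simple and $d$-out-bounded.

\paragraph{Query lower bound.}
Under $\nu^+$, the graph is $k$-connected unless the wiring fails. Under $\nu^-$, with probability $1-o(1)$, more than $\delta N/2$ small blocks have only $k-1$ entering edges. For small $c$, this is more than $\eps dn$. Let $q=\floor{N/(8et)}$. For $j\ge t$, we have $\binom Dj(4q/N)^j\le(4etq/N)^j\le2^{-j}$. By Lemma~\ref{lem:wiring}, the two views are at distance at most $N2^{1-t}+o(1)=o(1)$. Each query needs at most one probe, so a tester makes more than $q=\Omega(n/\log n)$ queries.
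\end{proof}

\begin{thebibliography}{BBCMW01}\small

\bibitem[AS64]{AS64} M.~Abramowitz and I.~A.~Stegun, editors. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

\bibitem[BBCMW01]{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48(4), 2001.

\bibitem[BIVW16]{BIVW16} A.~Bogdanov, Y.~Ishai, E.~Viola, and C.~Williamson. Bounded indistinguishability and the complexity of recovering secrets. In \emph{CRYPTO}, 2016.

\bibitem[BR02]{BR02} M.~A.~Bender and D.~Ron. Testing properties of directed graphs: acyclicity and connectivity. \emph{Random Struct. Algorithms}, 20(2), 2002.

\bibitem[BRY14]{BRY14} P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev. $L_p$-testing. In \emph{STOC}, 2014.

\bibitem[CPS16]{CPS16} A.~Czumaj, P.~Peng, and C.~Sohler. Relating two property testing models for bounded degree directed graphs. In \emph{STOC}, 2016.

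\bibitem[CPW26]{CPW26} A.~Czumaj, P.~Peng, and Y.~Wang. Near-linear lower bounds for testing directed acyclicity. arXiv:2611.04901, 2026.

\bibitem[DHHM06]{DHHM06} C.~D\"urr, M.~Heiligman, P.~H{\o}yer, and M.~Mhalla. Quantum query complexity of some graph problems. \emph{SIAM J. Comput.}, 35(6), 2006.

\bibitem[FNSYY20]{FNSYY20} S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai. Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. In \emph{SODA}, 2020.

\bibitem[Fra92]{Fra92} A.~Frank. Augmenting graphs to meet edge-connectivity requirements. \emph{SIAM J. Discrete Math.}, 5(1), 1992.

\bibitem[Gol10]{Gol10} O.~Goldreich. Introduction to testing graph properties. In \emph{Property Testing}, LNCS 6390, 2010.

\bibitem[GR02]{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica}, 32(2), 2002.

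\bibitem[HS12]{HS12} F.~Hellweg and C.~Sohler. Property testing in sparse directed graphs: strong connectivity and subgraph-freeness. In \emph{ESA}, 2012. Full version: arXiv:1312.0497.

\bibitem[LL16]{LL16} C.~Y.-Y.~Lin and H.-H.~Lin. Upper bounds on quantum query complexity inspired by the Elitzur--Vaidman bomb tester. \emph{Theory Comput.}, 12(18), 2016.

\bibitem[Mad82]{Mad82} W.~Mader. Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen. \emph{European J. Combin.}, 3(1), 1982.

\bibitem[MP69]{MP69} M.~Minsky and S.~Papert. \emph{Perceptrons}. MIT Press, 1969.

\bibitem[NS94]{NS94} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity}, 4, 1994.

\bibitem[OR11]{OR11} Y.~Orenstein and D.~Ron. Testing Eulerianity and connectivity in directed sparse graphs. \emph{Theor. Comput. Sci.}, 412(45), 2011.

\bibitem[OSW16]{OSW16} A.~Orlitsky, A.~T.~Suresh, and Y.~Wu. Optimal prediction of the number of unseen species. \emph{Proc. Natl. Acad. Sci. USA}, 113(47), 2016.

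\bibitem[PPRV26]{PPRV26} D.~Palit, R.~K.~Pallavoor, S.~Raskhodnikova, and N.~Varma. Testing connectedness and edge connectedness. arXiv:2610.21299, 2026. To appear in \emph{SOSA} 2027.

\bibitem[PW23]{PW23} P.~Peng and Y.~Wang. An optimal separation between two property testing models for bounded degree directed graphs. In \emph{ICALP}, 2023.

\bibitem[PW26]{PW26} P.~Peng and J.~Wu. Quantum property testing for bounded-degree directed graphs. arXiv:2604.07954, 2026.

\bibitem[RRSS09]{RRSS09} S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM J. Comput.}, 39(3), 2009.

\bibitem[She12]{She12} A.~A.~Sherstov. Strong direct product theorems for quantum communication and query complexity. \emph{SIAM J. Comput.}, 41(5), 2012.

\bibitem[\v Spa08]{Spa08} R.~\v Spalek. A dual polynomial for OR. arXiv:0803.4516, 2008.

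\bibitem[VV11]{VV11} G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC}, 2011.

\bibitem[WY19]{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.}, 47(2), 2019.

\bibitem[YI10]{YI10} Y.~Yoshida and H.~Ito. Testing $k$-edge-connectivity of digraphs. \emph{J. Syst. Sci. Complex.}, 23(1), 2010.

\bibitem[Yos26]{Yos26} Y.~Yoshida. Lower bounds for testing directed acyclicity in the unidirectional bounded-degree model. arXiv:2604.13577, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:theta}}\label{app:theta}

Let $T_t$ be the Chebyshev polynomial of degree $t$, and let $H=T_t\big(\frac{D+1}{D-1}\big)$. Since $T_t(1+y)\ge1+t^2y$ for $y\ge0$, we have $H\ge2t^2/D$. The polynomial $T_t\big(\frac{D+1-2x}{D-1}\big)/(1+H)$ has error at most $1/(1+H)$ at $x=0$ and on $[1,D]$. Hence $2\err_t(D)\le D/t^2$. As $D_s\le ds$, this gives $\theta_t\le1/t^2$.

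Now let $D\ge31t^2$, let $P$ attain $\err_t(D)$, and let $m=\max_{[0,D]}|P'|$. We have $|P|\le3/2$ at the integers in $[0,D]$, and so $|P|\le(3+m)/2$ on the whole interval. Markov's inequality for polynomials gives
\[
m\le\frac{2t^2}D\cdot\frac{3+m}2\le\frac{3+m}{31},
\]
that is, $m\le0.1$. Therefore $1-2\err_t(D)\le P(0)-P(1)\le0.1$. For $s=\ceil{31t^2/(d-1)}$, we have $D_s\ge31t^2$ and $ds\le62t^2+d$, which gives the lower bound on $\theta_t$. \qed

\section{Proofs of Lemmas~\ref{lem:repair1} and~\ref{lem:repairk}}\label{app:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair1}]
Call a strongly connected component $C$ \emph{full} if it spans $d|C|$ edges. A full component is both a source and a sink. An in-tree and an out-tree with a common root keep it strongly connected with fewer than $2|C|$ edges. So we can delete one edge from each full component without changing the components. This takes at most $b$ deletions. While no component is full, every source has a vertex of in-degree less than $d$, and every sink has a vertex of out-degree less than $d$. We use such vertices as the endpoints of all new edges. Adding an edge never increases the number of sources or the number of sinks.

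While there are distinct sinks $A$ and $B$, choose a source $C$ that reaches $B$, and add an edge from $A$ to $C$. Now $A$ reaches $B$, which is still a sink. So $A$ lies in no sink, the number of sinks drops, and no full component is created. After fewer than $b$ insertions there is a unique sink $A$.

Every vertex now reaches $A$. So unless $A=V$, the sink $A$ is not a source and no component is full. While $A\ne V$, add an edge from $A$ to any source. That source merges into the sink. Either the graph becomes strongly connected or the number of sources drops, so this takes at most $a$ insertions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repairk}]
Let $G$ be the given graph, and let $H$ be the $k$-connected graph obtained by adding $a$ edges. We allow loops during the process and discard them at the end, which does not increase the distance from $G$. We use two operations that preserve $k$-connectedness.

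\emph{Moving a head.} Suppose that $u$ has in-degree greater than $k$, and let $w\ne u$. Take $k$ edge-disjoint simple paths from $w$ to $u$. Some edge $(y,u)$ lies on none of them. Replace it by $(y,w)$. A set can lose an entering edge only if it contains $u$ but not $w$, and the $k$ paths still enter every such set. This takes two modifications and changes no out-degree. Tails can be moved symmetrically.

\emph{Splitting off.} Suppose that the in- and out-degree of $z$ are equal and greater than $k$. If there is a loop at $z$, delete it. Otherwise, by Mader's theorem~\cite{Mad82}, some edges $(y,z)$ and $(z,w)$ can be replaced by $(y,w)$ so that there are still $k$ edge-disjoint paths between every ordered pair of vertices other than $z$. Both degrees of $z$ remain at least $k$, so the graph stays $k$-connected. This takes at most three modifications, lowers both degrees of $z$ by one, and changes no other degree.

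We first reduce the number of edges to at most $dn$. Suppose that $H$ has $dn+b$ edges, where $0<b\le a$. Since $G$ has at most $dn$ edges, some vertex $z$ has both degrees at most $d$ in $G$. While the in-degree of $z$ is below $d+b$, another vertex has in-degree above $d$, and we move a head from it to $z$. While the in-degree of $z$ is above $d+b$, another vertex has in-degree below $d$, and we move a head from $z$ to it. This takes at most $d+a$ moves. Do the same for tails, and then split off $b$ times at $z$. Now there are $dn$ edges, both degrees of $z$ equal $d$, and no other vertex has had a degree raised above $d$.

The total excess of the out-degrees over $d$ is therefore at most $a$. Since there are at most $dn$ edges, we can remove this excess by moving at most $a$ tails to vertices of out-degree below $d$. If $G$ is $d$-bounded, we treat the in-degrees in the same way. The total number of modifications is at most $a+4(d+a)+3a+4a=12a+4d$.
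\end{proof}

\end{document}
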